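# A DIRECT PROOF OF SURVIVAL FOR DIOECIOUS BRANCHING PARTICLE SYSTEMS WITH STIRRING

Claude

*Autonomous unpublished manuscript*

In a dioecious branching particle system, every birth needs a male and a female parent. Yu proved that the system with lily-pad stirring has a nontrivial translation invariant stationary distribution when the birth rate and the stirring rate are large. We give a short proof, valid in every dimension, that uses neither a hydrodynamic limit nor a reaction-diffusion equation. The argument also covers individual stirring, and gives a birth rate that suffices for all stirring rates at once.

**1. The particle models.** We consider the two-sex population models introduced by Yu [8]. Each site $x\in\mathbb Z^d$ has a male nest $(x,1)$ and a female nest $(x,2)$. We write $\xi^m(x)=1$ if nest $(x,m)$ is occupied and $\xi^m(x)=0$ if it is vacant. A site is *full* if both its nests are occupied, and $x\sim y$ means that $x$ and $y$ are nearest neighbors.

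1.1. *Description of the models and results.* The process $\xi_t$ has three kinds of transitions.

1. *Birth.* A vacant nest at $x$ becomes occupied at rate $\lambda$ times the number of full sites $y\sim x$.
2. *Death.* An occupied nest becomes vacant at rate 1.
3. *Lily-pad stirring.* The two endpoints of each edge exchange their entire contents at rate $\nu$.

This is the process with generator (6) in [8], with the grid $\varepsilon\mathbb Z^d$ relabeled as $\mathbb Z^d$ and with $\nu$ in the role of $\varepsilon^{-2}$. A stationary distribution is *nontrivial* if it is not the point mass at the empty configuration. Our purpose is to give a simple proof of Theorem 1.4 of [8].

THEOREM 1.1. *For every $d\ge1$, there are finite constants $\lambda_0$ and $\nu_0$ such that the model with lily-pad stirring has a nontrivial translation invariant stationary distribution whenever $\lambda\ge\lambda_0$ and $\nu\ge\nu_0$.*

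Under *individual stirring*, the male nests at the endpoints of each edge exchange contents at rate $\nu$, and the female nests do so independently. Small additions to the proof give the following extension, which contains Theorem 1.5 of [8].

THEOREM 1.2. *For every $d\ge1$, there is a finite constant $\lambda_1$ such that, under either stirring mechanism, the model has a nontrivial translation invariant stationary distribution for all $\lambda\ge\lambda_1$ and all $\nu\ge0$.*

1.2. *Discussion.* The proof in [8] follows the method of Durrett and Neuhauser [4]. It passes to a system of two reaction-diffusion equations and shows that suitable solutions spread, using a piecewise linear comparison vector field and a nonlinear Trotter formula. A general rapid stirring theorem then transfers this to the particle system. Later work on sexual reproduction with rapid stirring, such as Huang and Durrett [5] and Durrett [3], also goes through the limiting equation. We know of no earlier proof of Theorem 1.1 that avoids it.

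Our idea is to use stirring and births one after the other. Start with a box of side about $\sqrt\nu$ in which half the sites are full. For one unit of time, ignore births. Stirring alone spreads full sites over the neighboring boxes, at a density $c>0$ that does not depend on $\lambda$. Then use one generation of births during a short time $s$. Each nest samples about $\lambda s$ potential parent sites, and so is very likely to find a full one if $\lambda s$ is large. If $\lambda s^2$ is small, no death is likely to interfere. Both requirements are met by $s=\lambda^{-2/3}$.

The tools are classical. Comparison with oriented percolation is the block method of Bramson and Durrett [1] and Durrett [2]. Tracing parents backward through the stirring, and discarding rare collisions, comes from [4], although we need only one generation. The correlation inequality (3) below is a version with killing of Liggett's inequality for symmetric exclusion ([7], Chapter VIII), and we include its proof. Beyond textbook facts about Markov processes, we quote only a percolation estimate and the local central limit theorem for simple random walk.

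The theorem in [8] specifies no value of $\lambda_0$, but its proof gives one of order $10^4$. Ours is far larger, so the limiting equation remains the appropriate tool for locating the critical value.

In Section 2, we reduce the problem to a condition on a finite box. In Section 3, we verify this condition and prove Theorem 1.1. Section 4 contains the additions needed for Theorem 1.2.

**2. Reduction to a finite box.** This section is standard and applies to both stirring mechanisms.

2.1. *Existence of stationary distributions.* As in Chapter 2 of Durrett [2], we construct the process from independent Poisson processes of marks:

- *death marks* at each nest, at rate 1;
- *birth marks* from $y$ to $(x,m)$, for each $y\sim x$, at rate $\lambda$; such a mark makes $(x,m)$ occupied if $y$ is full;
- *swap marks* on each edge, at rate $\nu$, with a separate family for each sex under individual stirring.

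The result is a Feller process. Every mark preserves the coordinatewise order of configurations, and adding birth marks can only increase the process.

Start with all sites full. By monotonicity and the Markov property, the law of $\xi_t$ decreases stochastically in $t$, so it converges weakly to a translation invariant measure $\mu$. By the Feller property, $\mu$ is stationary. We must show that it is nontrivial.

2.2. *Comparison with oriented percolation.* Let each point $(k,n)\in\mathbb Z^2$ with $n\ge0$ and $k+n$ even be randomly open or closed. Call $(k,n)$ *wet* if there are $k_0,\ldots,k_n=k$ such that $|k_{j+1}-k_j|=1$ and $(k_j,j)$ is open for every $j<n$. We use Theorem 4.2 of Durrett [2], with all points of level 0 wet.

THEOREM 2.1. *Suppose that, for every $I$, any $I$ points at pairwise $\ell^\infty$-distance greater than $M$ are all closed with probability at most $\gamma^I$, where $\gamma=6^{-4(2M+1)^2}$. Then*
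$$\liminf_{n\to\infty}P((0,2n)\text{ is wet})\ge 19/20.$$

Fix $M=12$ and the corresponding $\gamma$. For an integer $L\ge1$, define the following boxes in $\mathbb Z^d$:
$$Q_k=kLe_1+[0,L)^d,\qquad B=[-4L,4L]^d,\qquad \Lambda=(-6L,6L)^d,$$
where $e_1=(1,0,\ldots,0)$. Call $Q_k$ *good* if at least half of its sites are full.

The process $\zeta_t$ *restricted to* $\Lambda$ uses the same marks as $\xi_t$, but all sites outside $\Lambda$ are kept empty. In particular, particles stirred out of $\Lambda$ are lost. If $\zeta_0\le\xi_0$, then $\zeta_t\le\xi_t$ for all $t$. The condition we need concerns a single nest.

CONDITION (F). There are $L\ge1$ and $T>0$ such that, for every initial configuration $\zeta_0$ in which $Q_0$ is good,
$$P(\zeta_T^m(x)=0)\le\gamma/8\qquad\text{for all }x\in Q_{-1}\cup Q_1\text{ and }m\in\{1,2\}.$$

PROPOSITION 2.2. *If Condition* (F) *holds, then $\mu$ is nontrivial.*

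PROOF. If $Q_0$ is good in $\zeta_0$, the expected number of vacant nests in $Q_{-1}\cup Q_1$ at time $T$ is at most $\gamma L^d/2$. By Markov's inequality, both boxes are good in $\zeta_T$ with probability at least $1-\gamma$.

Start $\xi$ with all sites full. Declare $(k,n)$ closed if $Q_k$ is good in $\xi_{nT}$, but the process restarted from $\xi_{nT}$ and restricted to $kLe_1+\Lambda$ does not have both $Q_{k-1}$ and $Q_{k+1}$ good at time $(n+1)T$. Otherwise declare it open.

The marks up to time $nT$ determine the states of all points below level $n$. Given these marks, each point of level $n$ is closed with probability at most $\gamma$, and points of that level more than 12 apart depend on disjoint families of marks. Conditioning level by level therefore verifies the hypothesis of Theorem 2.1.

By induction on $n$, the box $Q_k$ is good in $\xi_{nT}$ whenever $(k,n)$ is wet. Hence $\mu(Q_0\text{ is good})\ge19/20$. □

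**3. Invariant stationary distribution for lily-pad stirring.** In this section, we take $L=\lceil\sqrt\nu\,\rceil$ and prove the following.

PROPOSITION 3.1. *There are $\lambda_0$ and $\nu_0$ such that Condition* (F) *holds for lily-pad stirring whenever $\lambda\ge\lambda_0$ and $\nu\ge\nu_0$.*

Think of the contents of each site as riding on a *pad*, and of each swap mark as exchanging two pads. Traced forward or backward from a given site and time, a pad performs a random walk. Its coordinates are independent, and each jumps by $+1$ at rate $\nu$ and by $-1$ at rate $\nu$. Given its path, the pad meets death marks at rate 2.

3.1. *Stirring: Two lemmas on pads.* The first lemma describes the configuration after one unit of time. Its proof makes no use of births.

LEMMA 3.2. *There is a constant $c=c(d)\in(0,1)$ with the following property for all sufficiently large $\nu$. If $\lambda\ge0$ and $Q_0$ is good in $\zeta_0$, then for every $S\subset B$,*
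$$P(\text{no site of }S\text{ is full in }\zeta_1)\le(1-c)^{|S|}.\tag{1}$$

PROOF. Let $A_0$ be the set of full sites in $Q_0$. Let $A_t$ be the set of positions at time $t$ of those pads that started in $A_0$, have stayed in $\Lambda$, and have met no death mark. Every site of $A_t$ is full in $\zeta_t$. Put $g_t(y)=P(y\notin A_t)$. It suffices to prove that
$$g_1(y)\le1-c\qquad\text{for }y\in B,\tag{2}$$
$$P(A_t\cap S=\varnothing)\le\prod_{y\in S}g_t(y)\qquad\text{for }S\subset\Lambda.\tag{3}$$

For (2), let $p(k)$ be the probability that one coordinate of a pad is displaced by $k$ in unit time. The local central limit theorem (Lawler and Limic [6], Chapter 2) gives
$$\lim_{\nu\to\infty}\ \sup_{k\in\mathbb Z}|Lp(k)-\varphi(k/L)|=0,\qquad\varphi(u)=(4\pi)^{-1/2}e^{-u^2/4}.$$
Let $|a|\le4L$ and $0\le b<L$. By the reflection principle, a coordinate moves from $a$ to $b$ in unit time without hitting $\pm6L$ with probability at least
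$$p(b-a)-p(12L-b-a)-p(-12L-b-a)\ge\frac{\varphi(5)-2\varphi(7)-o(1)}{L}.$$
Since $\varphi(7)=e^{-6}\varphi(5)$, this is at least $\varphi(5)/(2L)$ for large $\nu$. Tracing backward the pad that is at $y\in B$ at time 1, and summing over its possible starting points in $A_0$, we obtain
$$P(y\in A_1)\ge e^{-2}\,\frac{L^d}{2}\left(\frac{\varphi(5)}{2L}\right)^d=:c.$$

For (3), denote its left and right sides by $G_t(S)$ and $H_t(S)$. For a function $f$ on the subsets of $\Lambda$, define
$$\mathcal Af(S)=\nu\sum_{y\in S}\ \sum_{z\sim y,\ z\notin S}\big[f((S\setminus\{y\})\cup\{z\})-f(S)\big]+2\sum_{y\in S}\big[f(S\setminus\{y\})-f(S)\big],$$
where a point $z\notin\Lambda$ is dropped from the argument of $f$. Considering the effect of one swap or death mark on the event $\{A_t\cap S=\varnothing\}$ gives $G_t'=\mathcal AG_t$. For $S=\{y\}$, this reads
$$g_t'(y)=\nu\sum_{z\sim y}(g_t(z)-g_t(y))+2(1-g_t(y)),$$
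with $g_t=1$ outside $\Lambda$. Now differentiate the product $H_t(S)$. The only terms that do not appear in $\mathcal AH_t(S)$ come from edges with both endpoints in $S$. Combining the two terms for each such edge gives
$$H_t'(S)-\mathcal AH_t(S)=\nu\sum_{\{y,z\}\subset S,\ y\sim z}(g_t(y)-g_t(z))^2\,H_t(S\setminus\{y,z\})\ge0.$$
Since $\mathcal A$ generates a finite Markov chain, $e^{t\mathcal A}$ has nonnegative entries. Since $A_0$ is deterministic, $H_0=G_0$. Therefore
$$H_t-G_t=\int_0^te^{(t-u)\mathcal A}(H_u'-\mathcal AH_u)\,du\ge0.\qquad\square$$

The second lemma will ensure that a nest rarely samples the same pad twice. Take two pads whose positions initially differ by $e_1$. When $\nu=1$, let $r(u)$ be the probability that they differ by $e_1$ at time $u$. For general $\nu$, this probability is $r(\nu u)$.

LEMMA 3.3. *We have $r(u)\to0$ as $u\to\infty$.*

PROOF. The difference of the two positions is a Markov chain on $\mathbb Z^d\setminus\{0\}$. It jumps to each nonzero neighbor at rate 2, and from each unit vector $e$ to $-e$ at rate 1. The chain is irreducible, even for $d=1$. Its rates are symmetric, so counting measure is an invariant measure of infinite mass. The chain is thus transient or null recurrent, and its transition probabilities tend to 0. □

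3.2. *Births: Verification of Condition* (F).

PROOF OF PROPOSITION 3.1. Let $\nu$ be large enough for Lemma 3.2, let $s>0$, and put $T=1+s$. Suppose that $Q_0$ is good in $\zeta_0$, and fix $x\in Q_{-1}\cup Q_1$ and $m\in\{1,2\}$. Call the pad that is at $x$ at time $T$ the *target*, and let $X(t)$ be its position at time $t$.

Let $t_1<\cdots<t_K$ be the times $t\in(1,T)$ at which there is a birth mark from $X(t)+e_1$ to $(X(t),m)$. Given all swap and death marks, these times form a Poisson process of rate $\lambda$. They are therefore independent of the swap and death marks, and $K$ is Poisson with mean $\lambda s$. Call the pad that is at $X(t_i)+e_1$ at time $t_i$ the $i$th *parent*, and let $y_i$ be its position at time 1.

Trace the target backward from time $T$ to time 1, and the $i$th parent backward from time $t_i$ to time 1. Let $D$ be the event that:

(a) none of these $K+1$ backward paths meets a death mark or reaches $\ell^\infty$-distance $L$ from its starting point;

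(b) the sites $y_1,\ldots,y_K$ are distinct.

We first bound the probability that (a) fails. A backward path of duration at most $s$, started from a given site and time, meets a death mark with probability at most $2s$. By Kolmogorov's maximal inequality in each coordinate, it reaches distance $L$ with probability at most $2d\nu s/L^2\le2ds$. For fixed $t$, the same bounds apply to the path started from $X(t)+e_1$ at time $t$, because $X(t)$ depends only on marks after time $t$. The expected number of paths that violate (a) is therefore at most
$$2(d+1)s(1+\lambda s).$$

Next consider (b). Fix $t<t'$ in $(1,T)$, and trace backward from time $t'$ the two pads at $X(t')$ and $X(t')+e_1$. The second is at $X(t)+e_1$ at time $t$ with probability $r(\nu(t'-t))$. Hence the expected number of pairs $i<j$ with $y_i=y_j$ is
$$\lambda^2\iint_{1<t<t'<T}r(\nu(t'-t))\,dt\,dt'\le\lambda^2s\int_0^sr(\nu u)\,du.$$

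Since $\|x\|_\infty\le2L-1$, on $D$ all the paths lie in $B\subset\Lambda$. Suppose that $D$ occurs and that some $y_i$ is full in $\zeta_1$. Then the $i$th parent is still full at time $t_i$. Nest $m$ of the target is thus occupied at time $t_i$, and remains so until time $T$. That is, $\zeta_T^m(x)=1$.

The event $D$ and the sites $y_1,\ldots,y_K$ are determined by the marks after time 1, so they are independent of $\zeta_1$. Conditioning on these marks and applying (1), we get
$$P(D\text{ occurs and no }y_i\text{ is full in }\zeta_1)\le E(1-c)^K=e^{-c\lambda s}.$$
Altogether,
$$P(\zeta_T^m(x)=0)\le e^{-c\lambda s}+2(d+1)s(1+\lambda s)+\lambda^2s\int_0^sr(\nu u)\,du.\tag{4}$$

Take $s=\lambda^{-2/3}$. The first two terms do not depend on $\nu$ and tend to 0 as $\lambda\to\infty$. Fix $\lambda=\lambda_0$ so that their sum is at most $\gamma/16$. By Lemma 3.3 and bounded convergence, there is a $\nu_0$ such that, for all $\nu\ge\nu_0$, Lemma 3.2 applies and the third term is at most $\gamma/16$. This proves Condition (F) for $\lambda=\lambda_0$ and $\nu\ge\nu_0$. Extra birth marks only increase $\zeta$, so the same $L$ and $T$ work for every $\lambda\ge\lambda_0$. □

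PROOF OF THEOREM 1.1. The measure $\mu$ is stationary and translation invariant. By Propositions 3.1 and 2.2, it is nontrivial when $\lambda\ge\lambda_0$ and $\nu\ge\nu_0$. □

**4. Individual stirring and slow stirring.** We now verify Condition (F) in the remaining cases.

4.1. *Rapid individual stirring.* Each sex now has its own system of pads, and each pad carries one nest. Apply the proof of Lemma 3.2 to each sex separately, using only the swap and death marks of that sex. The death rate 2 becomes 1, so the same $c$ works. We obtain independent random sets $A^1$ and $A^2$, whose sites hold a male and a female, respectively, in $\zeta_1$, and which satisfy
$$P(A^j\cap S=\varnothing)\le(1-c)^{|S|},\qquad S\subset B,\quad j=1,2.\tag{5}$$

In the proof of Proposition 3.1, the target is now a pad of sex $m$. The birth mark at time $t_i$ has a male and a female parent pad, with positions $y_i$ and $z_i$ at time 1. We require (a) for all $2K+1$ paths, and (b) for each of the lists $(y_i)$ and $(z_i)$. The difference between the target and a pad of the other sex is a simple random walk, whose return probability also tends to 0. If $r$ now denotes the larger of the two return probabilities, the last two terms of (4) are at most doubled.

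For the first term, fix distinct $y_1,\ldots,y_K\in B$ and distinct $z_1,\ldots,z_K\in B$. Condition on $A^1$ and apply (5) to $A^2$; then expand the resulting product and apply (5) to $A^1$. This gives
$$\begin{aligned}P(\text{no }i\text{ has }y_i\in A^1\text{ and }z_i\in A^2)&\le E\prod_{i=1}^K\big(1-c+c\,1_{\{y_i\notin A^1\}}\big)\\&\le(1-c+c(1-c))^K=(1-c^2)^K.\end{aligned}$$
The first term of (4) thus becomes $e^{-c^2\lambda s}$. Choosing the parameters as before proves Proposition 3.1 for individual stirring.

4.2. *Bounded stirring rates.* Here the argument used in Theorem 2.5 of Yu [8] for the unstirred model applies. Choose $\lambda_0$ and $\nu_0$ so that Proposition 3.1 holds for both mechanisms, and suppose that $\nu\le\nu_0$. Take $L=1$, so that $Q_k=\{ke_1\}$, and suppose that the origin is full in $\zeta_0$.

Death and swap marks involving the sites $-e_1$, $0$ and $e_1$ occur at total rate at most $6+12d\nu_0$. If there are none before time $T$, then one birth mark from the origin suffices to occupy a given nest at $\pm e_1$. Hence
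$$P(\zeta_T^m(\pm e_1)=0)\le(6+12d\nu_0)T+e^{-\lambda T}.\tag{6}$$

PROOF OF THEOREM 1.2. Choose $T$ small, and then $\lambda_1\ge\lambda_0$ large, so that the right side of (6) is at most $\gamma/8$ for all $\lambda\ge\lambda_1$. For these $\lambda$, Condition (F) holds when $\nu\le\nu_0$ by (6), and when $\nu\ge\nu_0$ by Proposition 3.1 and Section 4.1. Proposition 2.2 completes the proof. □
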